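\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{stat}{Statement}
\newcommand{\MI}{$\mathfrak{M}_1$}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Proof}{\noindent\textbf{Proof.} }
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\noindent{\Large\bf Nonlinear Gravitational-Scalar Instability of a Two-Component
Degenerate System of Scalar Charged Fermions: Collapse Threshold and Growth Law}

\begin{center}\parbox{15cm}{\small
The instability of a cosmological system of degenerate scalar charged fermions with
canonical and phantom Higgs fields is studied in the full Einstein equations, without
linearization, symmetry or the WKB approximation. It is proved that an analytic
perturbation of amplitude $\delta\ll1$ near the saddle state reaches the nonlinear stage in
a time $\lambda^{-1}\ln(1/\delta)$ and takes a universal form, determined by one function
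$A(x)$ computed from the linear problem. Wherever $A>0$, closed trapped surfaces form, with
area of order $\delta^{-2H_*/\lambda}$. Wherever $A<0$, the field falls toward the stable
state; if $\sup A<0$ and the fermion masses stay away from zero, the space-time is future
geodesically complete. For small charges the threshold is found explicitly. The
amplification is inversely proportional to the scalar charge density and decreases with the
wave number as $n^{-1-\lambda/H_*}$.}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Quasars at redshifts above 6 contain black holes of about $10^9M_\odot$. Accretion can
account for such masses only if heavy seeds appeared very early (see the references in
\cite{I22}). Ignat'ev proposed that the seeds result from a \emph{gravitational-scalar
instability} of degenerate fermions carrying scalar charges. In the model \MI\ of
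\cite{II21}, two kinds of fermions are the sources of a canonical and a phantom Higgs field.
In \cite{I22} the WKB increments of plane perturbations were integrated along two numerical
backgrounds of this model. Growth by up to 16 orders of magnitude was reported, with a weak
dependence on the wave number, and it was conjectured that the fermions act as a catalyst.

Later works estimated the masses of the seeds, removed the restriction to small charges and
located the instability near the unstable singular points of the background
\cite{Single,Two}. Spherical perturbations were then considered, most recently with a
reported $10^{25}$-fold growth of the central mass \cite{Spher}. For a phenomenological
charged fluid, the paper \cite{Plane} gives the eigenvalues at the singular points and the
exact Bessel solutions of the linear problem there. It also observes numerically that
homogeneous solutions starting above the saddle have a short life. These works treat
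inhomogeneities to first order, and so cannot decide whether a strongly amplified
perturbation collapses.

On the other hand, related ideas are familiar in scalar field cosmology. The linear
instability of a scalar field was connected with primordial black holes in \cite{KMZ}. The
picture of long waves as separate homogeneous universes is developed, as a formal gradient
expansion, in \cite{SB}. Within that picture, the sign of the growing mode decides on which
side of a potential maximum the field ends, and the time delay is logarithmic \cite{AGM}.
Collapse beyond a Higgs barrier was simulated in full general relativity in \cite{East}.
Among rigorous results, we mention stability at a positive minimum of the potential
\cite{Ring} and the formation of trapped spheres from data with an exactly homogeneous core
\cite{Yu}. We know of no proof that arbitrarily small perturbations of general shape
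collapse in the model \MI, or of a nonlinear threshold for this collapse.

This paper has two aims. The first is to determine the nonlinear outcome of the instability
at the saddle state of the model \MI, for arbitrary charges and wavelengths (Section 2). The
second is to compute the collapse threshold and the growth factor for initial conditions of
the type used in \cite{I22} (Section 3).

\section{Two-Component Cosmological System of Degenerate Scalar Charged Fermions}

\subsection{General Relations}

We use Planck units and the signature $(-+++)$. The fields $\Phi_c\equiv\Phi$ and
$\Phi_f\equiv\varphi$ have indicators $\epsilon_c=1$, $\epsilon_f=-1$ and the potential
\[
U=\Lambda+\tfrac12m^2\Phi^2-\tfrac14\alpha\Phi^4
 +\tfrac12\mathfrak m^2\varphi^2-\tfrac14\beta\varphi^4,\qquad \alpha,\beta,m,\mathfrak m>0 .
\]
The fermions have dynamic masses $m_z=m_c+e_z\Phi$ and $m_\zeta=m_f+e_\zeta\varphi$, where
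$e_z,e_\zeta>0$ and $m_c,m_f\geqslant0$. The seed masses $m_c,m_f$ were set to zero in
\cite{I22}. As in that paper, both components move with one velocity $u$ and have the same
relative perturbation of the Fermi momentum. We therefore write their Fermi momenta as
$\pi_cp$ and $\pi_fp$, with a scalar function $p$ and constants $\pi_c>0$,
$\pi_f\geqslant0$. The energy density $\rho$ and pressure $P$, multiplied by $8\pi$, are
\begin{equation}\label{eos}
\rho=\frac8\pi\int_0^{\pi_cp}\!k^2\sqrt{k^2+m_z^2}\,dk
 +\frac8\pi\int_0^{\pi_fp}\!k^2\sqrt{k^2+m_\zeta^2}\,dk,\qquad
P=p^3\mu-\rho,\qquad \mu=\frac{\rho_{,p}}{3p^2}.
\end{equation}
Where $m_z,m_\zeta>0$, the functions $\rho/p^3$ and $\mu$ are positive and analytic,
including at $p=0$. The equations of the model are
\begin{gather}
\mathrm{Ric}-\tfrac12Rg=\sum_r\epsilon_r\bigl(d\Phi_r\otimes d\Phi_r
 -\tfrac12|\nabla\Phi_r|^2g\bigr)-Ug+q\bigl(p^3\mu\,u\otimes u+Pg\bigr),\label{ein}\\
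\epsilon_r\Box\Phi_r=(U+q\rho)_{,\Phi_r},\label{kg}\\
3u(p)+p\,\mathrm{div}\,u=0,\qquad \mu\nabla_uu+\nabla\mu+u(\mu)u=0.\label{eul}
\end{gather}
Equations \eqref{kg} and \eqref{eul} imply that the right-hand side of \eqref{ein} is
divergence-free. For $q=1$ and $m_c=m_f=0$ the homogeneous solutions are those of the
background system of \cite{I22}. The factor $q$ is only a convenient notation: it amounts to
multiplying all charges, seed masses and Fermi momenta by $q^{1/4}$. Thus $q\to0$ is a limit
of small charges.

\subsection{Evolution Equations in a Synchronous Frame}

Let $g=-dt^2+h$, and let $E_i$ ($i=1,2,3$) be an orthonormal frame of $h$, parallel along
$\partial_t$ (compare \cite{FS}). Denote the second fundamental form by $K_{ij}$ and its
trace by $K$, and put
\begin{equation}\label{def}
[E_i,E_j]=c_{ij}^kE_k,\qquad X_{ri}=E_i\Phi_r,\qquad
u=\sqrt{1+|v|^2}\,\partial_t+v_iE_i .
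\end{equation}
With $Z_c\equiv Z$ and $Z_f\equiv z$, the spatial components of the Ricci form of
\eqref{ein}, together with \eqref{kg}, give
\begin{equation}\label{adm}
\begin{aligned}
&\dot E_i=-K_{ij}E_j,\qquad \dot\Phi_r=Z_r,\qquad \dot X_{ri}=E_iZ_r-K_{ij}X_{rj},\\
&\dot c_{ij}^k=E_jK_{ik}-E_iK_{jk}-K_{il}c_{lj}^k-K_{jl}c_{il}^k+K_{lk}c_{ij}^l,\\
&\dot K_{ij}=-KK_{ij}-{}^3\!R_{ij}+U\delta_{ij}+\sum_r\epsilon_rX_{ri}X_{rj}
 +q\bigl(p^3\mu v_iv_j+\tfrac12(\rho-P)\delta_{ij}\bigr),\\
&\dot Z_r=-KZ_r+\mathrm{div}_hX_r-\epsilon_r(U+q\rho)_{,\Phi_r}.
\end{aligned}
\end{equation}
Here ${}^3\!R_{ij}$, taken in symmetrized form, is a sum of terms $Ec$ and $cc$, and
$\mathrm{div}_hX$ is a sum of terms $EX$ and $cX$. In \eqref{eul} the matrix multiplying
$(\dot p,\dot v)$ equals $\mathrm{diag}(3,\mu,\mu,\mu)$ at $v=0$, so it is invertible for
small $v$. Hence the vector $W=(K_{ij},c_{ij}^k,\Phi_r,Z_r,X_{ri},p,v_i)$ satisfies
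\begin{equation}\label{sys}
\dot W=F(W,q)+G^i(W)\,E_iW,\qquad \dot E_i=-K_{ij}E_j .
\end{equation}
The functions $F$ and $G^i$ are holomorphic near every real point with $v=0$ and
$m_z,m_\zeta>0$, and $F_{,q}=O(p^3)$.

\subsection{Unperturbed State and Separatrices of the Saddle Point}

Homogeneous isotropic solutions have $K_{ij}=H\delta_{ij}$, $c=X=v=0$ and
$3H^2=\frac12Z^2-\frac12z^2+U+q\rho$. Put
\[
\Phi_*=\frac m{\sqrt\alpha},\qquad \varphi_*=\frac{\mathfrak m}{\sqrt\beta},\qquad
3H_0^2=\Lambda+\frac{\mathfrak m^4}{4\beta},\qquad 3H_*^2=3H_0^2+\frac{m^4}{4\alpha},
\]
and assume $H_0^2>0$; we take $H_0,H_*>0$. There are two singular points with $p=Z_r=0$ and
$\varphi=\varphi_*$ that concern us: the point $S$ with $\Phi=\Phi_*$, $H=H_*$, and the
point $S_0$ with $\Phi=0$, $H=H_0$.

The matrix $F_{,W}(S)$ is block triangular. The trace of $K_{ij}$ contributes the eigenvalue
$-6H_*$, and its traceless part contributes $-3H_*$. The variables $c,X,p,v$ contribute
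$-H_*$. The pair $(\varphi,z)$ contributes the roots of $x^2+3H_*x+2\mathfrak m^2$, and the
pair $(\Phi,Z)$ those of $x^2+3H_*x-2m^2$. So exactly one eigenvalue is not in the open left
half-plane, namely
\begin{equation}\label{lambda}
\lambda=\tfrac12\Bigl(\sqrt{9H_*^2+8m^2}-3H_*\Bigr)>0 .
\end{equation}
Its eigenvector $\mathbf e$ has components $\Phi=1$, $Z=\lambda$, and all others zero. At
$S_0$, when $m_c>0$, the same computation applies with $H_0$ for $H_*$ and $+m^2$ for
$-2m^2$, and all eigenvalues have negative real parts.

The unstable manifold of $S$ is an analytic curve \cite{CL}, and a one-dimensional analytic
flow with nonzero exponent can be linearized analytically. The curve therefore has a
parametrization $Y(s)=S+s\mathbf e+O(s^2)$ such that $Y(s_1\e^{\lambda t})$ is a solution
for any constant $s_1$. It lies in the invariant subspace of homogeneous isotropic states
with $p=z=0$, $\varphi=\varphi_*$, where
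\begin{equation}\label{sep}
\ddot\Phi+3H\dot\Phi=\alpha\Phi^3-m^2\Phi,\qquad \dot H=U-3H^2=-\tfrac12Z^2 .
\end{equation}
The last equality holds because $3H^2-\frac12Z^2-U$ has logarithmic derivative $-6H$ and
tends to zero as $t\to-\infty$. We write $H(s)$ for the Hubble parameter on $Y$ and put
\[
\mathfrak a(s)=\exp\int_0^s\frac{H(s')-H_*}{\lambda s'}\,ds' .
\]

\begin{stat}\label{st:sep}
The curve $Y$ is defined on an interval $(-\infty,s_+)$ with $s_+<\infty$. For $s<0$ we have
$|\Phi|<\Phi_*$ and $H\geqslant H_0$, and $Y(s)\to S_0$ as $s\to-\infty$. For $s>0$ the
function $H(s)$ decreases, vanishes at one point $s_0$, and tends to $-\infty$ as
$s\to s_+$.
\end{stat}

\Proof For $s<0$ the energy $3H^2=\frac12Z^2+U$ decreases from $U(\pm\Phi_*,\varphi_*)$.
Hence $|\Phi|<\Phi_*$, and there $U\geqslant3H_0^2$. LaSalle's principle gives the limit
$S_0$.

For $s>0$ the inequalities $\Phi>\Phi_*$ and $Z>0$ persist. As long as $H$ is bounded, so is
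$\int Z^2dt$. Then $\Phi$ and $Z^2=6H^2-2U$ are bounded on finite intervals, and the solution
continues. If $H$ stayed nonnegative, we would eventually have
$\dot Z+3H_*Z\geqslant\mathrm{const}>0$, which contradicts $\int Z^2dt<\infty$. So $H$
becomes negative, and from then on $Z$ increases. If the solution existed for all time, $U$
would become negative, and $\dot H\leqslant-3H^2$ would force a blow-up. The lifetime is
therefore finite, and $H\to-\infty$ at its end. \QED

Let $s_-$ be the largest $s<0$ at which $m_z=0$ on $Y$, and put $s_-=-\infty$ if there is no
such value. In particular, $s_-=-\infty$ when $m_c\geqslant e_z\Phi_*$.

We call a homogeneous isotropic solution $\bar W(t)$, $t\geqslant0$, with coupling
$\bar q\geqslant0$ \emph{critical} if $\bar\Phi,\bar\varphi>0$ and $\bar W(t)\to S$. Its
scale factor is $a(t)$, with $a(0)=1$ and $\bar p=1/a$. No sign condition is imposed on
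$\bar H$ at finite times. Since $S$ is hyperbolic,
\begin{equation}\label{omega}
|\bar W(t)-S|\leqslant C\e^{-\omega t},\qquad a(t)\asymp\e^{H_*t}
\end{equation}
for some $0<\omega<\min(\lambda,H_*)$. Here $\asymp$ means that the ratio lies between two
positive constants. Critical solutions exist for all values of the charges, because the
stable manifold of $S$ contains homogeneous states with small $p>0$.

\section{Nonlinear Theory of the Gravitational-Scalar Instability of the \MI\ Model}

\subsection{Universal Form of the Perturbation and the Collapse Threshold}

For $\mathcal O\subset\mathbb R^3$ let
$D_\ell(\mathcal O)=\{x\in\mathbb C^3:\mathrm{dist}(x,\mathcal O)<\ell\}$. Given a critical
solution, put
\[
w=(W-\bar W,\ aE-I,\ q-\bar q),
\]
where $E$ is the matrix of components of the frame. A family of real initial data depending
on $\delta>0$ is \emph{admissible} if it satisfies \eqref{def} and the Einstein constraints,
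is bounded and holomorphic in the strip $D_{\ell_0}(\mathbb R^3)$, and obeys there
\begin{equation}\label{data}
w(0,x)=\delta\,w_1(0,x)+O(\delta^2).
\end{equation}
The width $\ell_0$ depends only on the critical solution and is fixed in the proof. The
width is no restriction on wavelength: plane waves, Gaussians of any width, and convolutions
of bounded functions with Gaussians are bounded and holomorphic in every strip. The
background may itself be displaced from the critical solution by $O(\delta)$; this is the
homogeneous part of $w_1$.

Let $w_1(t,x)$ solve the system \eqref{sys} linearized at the critical solution, and let
$\Psi$ be its $\Phi$-component.

\begin{stat}\label{st:main}
For every admissible family, the limit
\[
A(x)=\lim_{t\to\infty}\e^{-\lambda t}\Psi(t,x)
\]
exists and is bounded and analytic. Put
\[
T=\lambda^{-1}\ln(1/\delta),\qquad s=\delta A(x)\e^{\lambda t},\qquad
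\kappa=\omega/(2\lambda).
\]
Let $\mathcal O\subset\mathbb R^3$ and $\tau\in\mathbb R$ be such that
$\e^{\lambda\tau}A(\mathcal O)$ lies in a compact subset of $(s_-,s_+)$. Then for all small
$\delta$ the system \eqref{ein}--\eqref{eul} has a solution with these data on the whole
causal past of $\{T+\tau\}\times\mathcal O$. For $x\in\mathcal O$ and
$T/2\leqslant t\leqslant T+\tau$,
\begin{equation}\label{univ}
W(t,x)=Y(s)+O(\delta^\kappa),\qquad
h=a^2(t)\,\mathfrak a^2(s)\bigl(dx^2+O(\delta^\kappa)\bigr).
\end{equation}
These estimates may be differentiated with respect to $x$.
\end{stat}

\begin{stat}\label{st:alt}
For an admissible family and all sufficiently small $\delta$, the following holds.

\noindent\textbf{1.} If $A(x_0)>0$, there are a ball around $x_0$ and a number $\tau$, both
independent of $\delta$, such that any fixed smooth closed surface in the ball is future
trapped at $t=T+\tau$. Its area is $\asymp\delta^{-2H_*/\lambda}$. Moreover, the scalar
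curvature on the line $x=x_0$ falls below any prescribed number before the time
$\lambda^{-1}\ln\bigl(s_+/(\delta A(x_0))\bigr)$.

\noindent\textbf{2.} If $A(x_0)<0$, then on the line $x=x_0$ the solution follows the branch
of $Y$ leading to $S_0$, and $K_{ij}$ is positive definite from $t=T/2$ until any prescribed
value $s\in(s_-,0)$ is reached.

\noindent\textbf{3.} If $\sup A<0$ and $m_c\geqslant e_z\Phi_*$, the solution exists on
$[0,\infty)\times\mathbb R^3$ and tends to $S_0$ uniformly and exponentially. It is future
causally geodesically complete, and no slice $t\geqslant T/2$ contains a future trapped
surface.
\end{stat}

Admissible families are plentiful. For $\bar q>0$, perturb $h,K_{ij},\Phi_r,Z_r$ freely by
$\delta$ times functions that are bounded and holomorphic in a wider strip. The four
constraints are algebraic equations for $p$ and $v_i$. The implicit function theorem solves
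them, because $\bar q\rho_{,p}>0$ and $\bar qp^3\mu>0$.

Both signs of $A$ occur. Indeed, at large $t$ one can eliminate $H$ from the homogeneous
system by the Friedmann equation, and the reduced system still has the eigenvalue $\lambda$.
Asymptotic integration \cite{CL} gives a homogeneous linearized solution with $A=1$, which we
continue back to $t=0$. Adding a multiple of it shifts $A$ by any constant. The case
$\bar q=0$ is treated in Section 3.

\subsection{An Existence Theorem for Long Time Intervals}

We need a version of the abstract Cauchy--Kowalewski theorem in which the loss of analyticity
is measured by conformal time. The method of weighted norms is taken from \cite{CK}.
Consider, for $t_0\leqslant t<t_1\leqslant\infty$,
\begin{equation}\label{ck}
\dot w=L(t,x)w+N(t,x,w)+Q(t,x)+b(t)M(t,x,w)\,\partial w,\qquad b>0,
\end{equation}
where $\partial$ is the coordinate gradient. The data and coefficients are continuous in $t$
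and holomorphic for $x\in D_{2\ell}(\mathcal O)$, $|w|<1/C_0$. Let $\mathcal U$ be the
propagator of $\dot w=Lw$, and assume that for some real $\gamma$
\[
|N|\leqslant C_0|w|^2,\qquad |M|\leqslant C_0,\qquad
|\mathcal U(t,t',x)|\leqslant C_0\e^{\gamma(t-t')}\quad(t\geqslant t').
\]
Define
\[
d=\sup_x|w(t_0)|+\int_{t_0}^{t_1}\!\e^{-\gamma(t-t_0)}\sup_x|Q|\,dt,\qquad
\Theta=\sup_t\e^{\gamma(t-t_0)}+\int_{t_0}^{t_1}\!\e^{\gamma(t-t_0)}dt .
\]

\begin{stat}\label{st:ck}
There is a constant $C_1$, depending only on $C_0$ and the size of the system, with the
following property. If $C_1\int b\,dt\leqslant\ell$ and $C_1d\,\Theta\leqslant1$, then
\eqref{ck} has a holomorphic solution on $D_{\ell/2}(\mathcal O)$ with
$|w|\leqslant C_1d\,\e^{\gamma(t-t_0)}$. The second condition is not needed if $N=0$ and $M$
does not depend on $w$. Bounded holomorphic solutions are determined by their data.
\end{stat}

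\Proof Let $t_0=0$ and $y=\e^{-\gamma t}w$. For a large constant $k$ put
\[
\theta(t,x)=\ell-\mathrm{dist}(x,\mathcal O)-k\int_0^tb\,dt',\qquad
\|y\|=\sup_{\theta>0}\bigl(|y|+\sqrt{\ell\theta}\,|\partial y|\bigr).
\]
Duhamel's formula reads $y=y_0+I_N(y)+I_M(y)$, where $y_0$ contains the data and $Q$. On
$D_\ell$, Cauchy's inequality bounds each explicit $x$-derivative of a coefficient by
$C/\ell$ times the bound for that coefficient. Also, $\theta$ decreases with time. Therefore,
when $\Theta\|y\|$ and $\Theta\|y'\|$ are small,
\[
\|y_0\|\leqslant Cd,\qquad
\|I_N(y)-I_N(y')\|\leqslant C\Theta(\|y\|+\|y'\|)\|y-y'\| .
\]
The integrand of $I_M(y)-I_M(y')$ has the form $b(t')\,\Xi$, where $\Xi$ is holomorphic in
$x$ and $|\Xi|\leqslant C\|y-y'\|(\ell\theta(t',x))^{-1/2}$. Cauchy's inequality on a ball of
radius $\theta/2$ gives
$|\partial\Xi|\leqslant C\|y-y'\|\ell^{-1/2}\theta(t',x)^{-3/2}$. Since $\dot\theta=-kb$,
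\[
\int_0^tb\,\theta^{-1/2}dt'\leqslant\frac{2\sqrt\ell}{k},\qquad
\int_0^tb\,\theta^{-3/2}dt'\leqslant\frac{2}{k\sqrt{\theta(t,x)}} .
\]
Hence $\|I_M(y)-I_M(y')\|\leqslant Ck^{-1}\|y-y'\|$. Choose first $k$ and then $C_1$ large.
The map is then a contraction of the ball $\|y\|\leqslant2Cd$, and $\theta>0$ on
$D_{\ell/2}$ at all times. In the linear case $\Theta$ does not enter the estimates.

The difference of two solutions obeys a linear homogeneous equation of the same form. On a
short time interval the contraction estimate makes it vanish on a smaller domain, and hence
everywhere by analytic continuation. Repeating this step gives uniqueness. \QED

\subsection{Proof of Statement \ref{st:main}}

\noindent\textbf{1. The linear stage.} The vector $w$ satisfies \eqref{ck} with $Q=0$,
$b=1/a$ and coefficients independent of $x$. By \eqref{omega},
$L(t)=L_\infty+O(\e^{-\omega t})$. The spectrum of $L_\infty$ is that of $F_{,W}(S)$ together
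with zero, which comes from $aE$ and $q$. The eigenvalue $\lambda$ is simple, with
eigenvector $(\mathbf e,0,0)$. Gronwall's inequality gives
$|\mathcal U(t,t')|\leqslant C\e^{\lambda(t-t')}$.

The integral $\int_0^\infty dt/a$ is finite. We take $\ell_0$ to be a large multiple of it,
so that the strip can be narrowed the finitely many times needed below. Apply Statement
\ref{st:ck} with $\gamma=\lambda$ and $d=O(\delta)$. There is an $\eta>0$, independent of
$\delta$, such that the solution exists in a strip up to the time $T_\eta$ defined by
$\delta\e^{\lambda T_\eta}=\eta$, and
\begin{equation}\label{e1}
|w|+|\partial w|\leqslant C\delta\e^{\lambda t}.
\end{equation}
The linear case of Statement \ref{st:ck} gives
$|w_1|+|\partial w_1|\leqslant C\e^{\lambda t}$ for all $t\geqslant0$. Thus
$\dot w_1=L_\infty w_1+O(\e^{(\lambda-\omega)t})$. Projecting on the growing eigenvector and
on the complementary invariant subspace, we obtain
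\begin{equation}\label{e2}
w_1=A(x)\e^{\lambda t}(\mathbf e,0,0)+O(\e^{(\lambda-\omega)t}),
\end{equation}
with $A$ bounded and holomorphic in a strip. By \eqref{e1}, the difference $w-\delta w_1$
solves the linearized system with a source $O(\delta^2\e^{2\lambda t})$ and data
$O(\delta^2)$. Statement \ref{st:ck}, applied on $[0,t]$, yields
\begin{equation}\label{e3}
|w-\delta w_1|\leqslant C\delta^2\e^{2\lambda t}.
\end{equation}

\noindent\textbf{2. Approach to the separatrix.} Decrease $\eta$ so that $Y$ is holomorphic
for $|s|\leqslant2\eta\sup|A|$. Put
\[
\Delta=W-\bar W-(Y(s)-S).
\]
In the equation for $W$, the gradient term is $O(\delta\e^{\lambda t}/a)$ by \eqref{e1}, and
replacing $q$ by $\bar q$ costs $O(\delta)$. Since $F(S)=0$,
\[
F(\bar W+Y-S)-F(\bar W)-F(Y)=O(|\bar W-S|\,|Y-S|).
\]
All three errors are $O(\delta\e^{(\lambda-\omega)t})$. Consequently, at each $x$,
\[
\dot\Delta=F_{,W}(S)\Delta+O\bigl((\e^{-\omega t}+\delta\e^{\lambda t})|\Delta|\bigr)
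 +O(\delta\e^{(\lambda-\omega)t}).
\]
The factor $\e^{-\omega t}+\delta\e^{\lambda t}$ has a bounded integral over $[0,T_\eta]$. At
$t=T/2$ we have $\delta\e^{\lambda t}=\delta^{1/2}$ and $\e^{-\omega t}=\delta^\kappa$, with
$\kappa<1/2$. So \eqref{e2} and \eqref{e3} give
$|\Delta|\leqslant C\delta^{1+\kappa}\e^{\lambda t}$ at this time, and Gronwall's inequality
extends the bound to $[T/2,T_\eta]$. For $t\leqslant T/2$ we use
$|\Delta|\leqslant C\delta\e^{\lambda t}$. Altogether,
\[
\sup_{t\leqslant T_\eta}|\Delta|+\int_0^{T_\eta}|\Delta|\,dt\leqslant C\delta^\kappa .
\]
The matrix $\mathcal E=a\,\mathfrak a(s)E$ satisfies
$\dot{\mathcal E}=-\Delta_K\mathcal E$, where $\Delta_K$ is the $K_{ij}$-component of
$\Delta$. Hence $\mathcal E=I+O(\delta^\kappa)$. This proves \eqref{univ} in a strip for
$T/2\leqslant t\leqslant T_\eta$.

\medskip\noindent\textbf{3. The nonlinear stage.} The remaining interval $[T_\eta,T+\tau]$
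has length independent of $\delta$. The function $A$ is Lipschitz in a strip. We may
therefore choose $\ell$, independent of $\delta$, so that on this interval and for
$x\in D_{2\ell}(\mathcal O)$ the value $s$ stays in an arbitrarily small complex neighbourhood
of a compact subinterval of $(s_-,s_+)$. There $Y$ and $\mathfrak a^{\pm1}$ are bounded and
holomorphic, and so are $F$ and $G^i$ near $Y$.

Take $(W-Y(s),\mathcal E-I)$ as the unknown. Since $p=0$ on $Y$, the function $Y(s)$ solves
$\dot W=F(W,q)$ for every $q$. We obtain an equation \eqref{ck} with
$b=1/a=O(\delta^{H_*/\lambda})$ and with $C_0$ independent of $\delta$ for $\gamma=0$. The
source comes from $b\,\partial Y(s)$ and from $\bar H-H_*$, so it is $O(\delta^\kappa)$. The
data at $T_\eta$ are also $O(\delta^\kappa)$. Statement \ref{st:ck} gives \eqref{univ} on
$D_{\ell/2}(\mathcal O)$, and Cauchy's inequality gives the estimates for derivatives. After
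$T_\eta$ a causal curve moves by only $O(\delta^{H_*/\lambda})$ in $x$. The region
constructed thus contains the causal past of $\{T+\tau\}\times\mathcal O$.

\medskip\noindent\textbf{4. The constraints.} By \eqref{adm}, the quantities
$X_{ri}-E_i\Phi_r$ and $[E_i,E_j]-c_{ij}^kE_k$ satisfy linear homogeneous ordinary
differential equations in $t$, so they stay zero. Hence \eqref{kg}, \eqref{eul} and the
spatial Ricci equations hold. Let $\mathcal G$ be the difference of the two sides of
\eqref{ein}. Then $\mathcal G_{ij}=\mathcal G_{00}\delta_{ij}$, and
$\mathrm{div}\,\mathcal G=0$ by the Bianchi identity. This is a linear homogeneous system of
the form \eqref{ck} for $\mathcal G_{00}$ and $\mathcal G_{0i}$, with zero data. By
uniqueness, $\mathcal G=0$. \QED

\subsection{Proof of Statement \ref{st:alt}}

\noindent\textbf{1.} Choose $\tau$ and a ball $\mathcal O$ around $x_0$ so that
$\e^{\lambda\tau}A$ takes values in a compact subset of $(s_0,s_+)$ on $\mathcal O$. Let
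$\Sigma\subset\mathcal O$ be a fixed smooth closed surface. By \eqref{univ}, at $t=T+\tau$ the
metric $h/a^2$ is uniformly positive and bounded in $C^1$. The mean curvature of $\Sigma$ in
the slice is therefore $O(1/a)$, and its area is
$\asymp a^2\asymp\delta^{-2H_*/\lambda}$. Its two null expansions are
\[
\mathrm{tr}_\Sigma K\pm O(1/a)=2H(s)+O(\delta^\kappa)<0 .
\]
The trace of \eqref{ein} expresses $R$ algebraically in terms of $W$. On $Y$ it gives
$R=6(U-H^2)\leqslant18H_*^2-6H^2$, which tends to $-\infty$ as $s\to s_+$. Applying
\eqref{univ} with $\e^{\lambda\tau}A(x_0)$ close to $s_+$ proves the last assertion.

\medskip\noindent\textbf{2.} This follows from \eqref{univ} and the bound
$H(s)\geqslant H_0$.

\medskip\noindent\textbf{3.} Now $s_-=-\infty$, and Statement \ref{st:main} holds with
$\mathcal O=\mathbb R^3$ for every $\tau$. Put $t_2=T+\tau$ and
\[
b(t)=a(T)^{-1/2}\e^{-H_0(t-t_2)/2}.
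\]
The vector $(W-S_0,E/b)$ satisfies \eqref{ck} with $Q=0$ and a constant matrix $L$ whose
spectrum lies in the open left half-plane. So we can take $\gamma<0$, $t_1=\infty$ and
$\Theta<\infty$, with constants independent of $\tau$ and $\delta$.

Choose $\tau$ large, then $\ell$ small, and then $\delta$ small. Since $\sup A<0$, Statement
\ref{st:sep} and \eqref{univ} make the data at $t_2$ as small as we wish on
$D_{2\ell}(\mathbb R^3)$. In addition, $\int b\,dt\to0$ as $\delta\to0$. Statement
\ref{st:ck} gives global existence and exponential convergence to $S_0$. The constraints
propagate as before.

The form $K_{ij}$ is bounded for $t\geqslant0$ and positive definite for $t\geqslant T/2$.
Boundedness makes $h$ uniformly equivalent to $dx^2$ on finite time intervals, so every
future inextendible causal geodesic reaches arbitrarily large $t$. In an affine parameter
$\varsigma$ it obeys $d^2t/d\varsigma^2=-K(dx/d\varsigma,dx/d\varsigma)\leqslant0$ for
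$t\geqslant T/2$. Its affine length is therefore infinite. Finally, the two null expansions of
a surface in such a slice have the sum $2\,\mathrm{tr}_\Sigma K>0$. \QED

In the singlet case $\pi_f=0$, $\varphi\equiv\varphi_*$, the null energy condition holds.
Penrose's theorem \cite{Pen} says that a space-time with this condition, a noncompact Cauchy
surface and a closed trapped surface is future null geodesically incomplete. In case 1 it
therefore applies to every globally hyperbolic development that contains the trapped
surfaces.

\section{Threshold and Growth of Perturbations for Small Scalar Charges}

\subsection{Initial Conditions at the Top of the Potential}

Both scenarios of \cite{I22} start from $\Phi=\Phi_*$, $Z=0$, with a small fermion density.
Accordingly, we take $q=\delta$ and $\bar q=0$. The critical solution has
$\bar\Phi\equiv\Phi_*$, and $\bar\varphi,\bar H$ describe the relaxation of the phantom field;
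we assume $\bar H(0)\neq0$.

Both sets of initial conditions in \cite{I22} define such a solution. There
$\alpha=\beta=m=\mathfrak m=1$ and $\Lambda=0.1$. Put
$\mathcal H=\frac12z^2-\frac12\varphi^2+\frac14\varphi^4$, so that $3H^2=0.35-\mathcal H$ and
$\dot{\mathcal H}=-3Hz^2$. Once $\mathcal H<0$ and $\varphi>0$, the field stays positive and
tends to 1. For $(\varphi,z)=(10^{-5},0)$ this holds from the start. For
$(\varphi,z)=(10^{-4},0.1)$ we have $\mathcal H<0.005$ and $3H>1$. While
$\mathcal H\geqslant0$ and $\varphi\leqslant1$, we have $z\geqslant\varphi/\sqrt2$ and so
$d\mathcal H/d\varphi\leqslant-\varphi/\sqrt2$. Hence $\mathcal H$ becomes negative before
$\varphi$ reaches 1.

At $t=0$ we prescribe
\begin{equation}\label{ic}
\Phi=\Phi_*+\delta f_0(x),\quad Z=\delta f_1(x),\quad \varphi=\bar\varphi,\quad z=\bar z,\quad
h=dx^2,\quad K_{ij}=H(0)\delta_{ij}.
\end{equation}
The functions $f_0,f_1$ are real, and bounded and holomorphic in a strip wider than
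$\ell_0$. The constant $H(0)=\bar H(0)+O(\delta)$ solves the Friedmann equation for
$f_0=f_1=0$, $p=1$. After division by $\delta$ the constraints read
\begin{gather*}
\rho(p,\Phi,\varphi)+p^3\mu|v|^2-\rho(1,\Phi_*,\varphi)
 =\frac{U(\Phi_*,\varphi)-U(\Phi,\varphi)}{\delta}
 -\frac\delta2\bigl(f_1^2+|\partial f_0|^2\bigr),\\
p^3\mu\sqrt{1+|v|^2}\;v=\delta f_1\,\partial f_0 .
\end{gather*}
Both right-hand sides are $O(\delta)$, because $U_{,\Phi}(\Phi_*)=0$. The implicit function
theorem gives an admissible family with $p=1+O(\delta)$ and $v=O(\delta)$.

Since $\bar Z=0$ and $\bar q=0$, the linearized equation for $\Phi$ contains no other
perturbation:
\begin{equation}\label{lin}
\ddot\Psi+3\bar H\dot\Psi-a^{-2}\partial^2\Psi-2m^2\Psi=-\sigma(t),\qquad
\Psi(0)=f_0,\quad\dot\Psi(0)=f_1 .
\end{equation}
Here $\sigma=\rho_{,\Phi}(1/a,\Phi_*,\bar\varphi)>0$, and $\delta\sigma/8\pi$ is the density
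of the canonical scalar charge. By \eqref{omega} and asymptotic integration \cite{CL}, there
is a unique solution $\psi_n$ of
\begin{equation}\label{psi}
\ddot\psi_n+3\bar H\dot\psi_n+\Bigl(\frac{n^2}{a^2}-2m^2\Bigr)\psi_n=0,\qquad
a^3\e^{\lambda t}\psi_n\to\frac1{2\lambda+3H_*}\quad(t\to\infty).
\end{equation}
It satisfies $\dot\psi_n/\psi_n\to-\lambda-3H_*$.

\subsection{Plane Waves: Dependence on the Wave Number and on the Charge}

\begin{stat}\label{st:wave}
For $f_j=\hat f_j\cos nx^3$ with $n>0$ we have $A=A_n\cos nx^3-B$, where
\begin{equation}\label{AB}
A_n=\psi_n(0)\hat f_1-\dot\psi_n(0)\hat f_0,\qquad
B=\int_0^\infty a^3\psi_0\,\sigma\,dt>0 .
\end{equation}
Thus trapped surfaces form if $|A_n|>B$, while cases 2 and 3 of Statement \ref{st:alt} apply
if $|A_n|<B$. For $n\geqslant1$,
\begin{equation}\label{nlaw}
\max\bigl\{|A_n|:\ \hat f_0^2+\hat f_1^2/n^2=1\bigr\}
=\sqrt{n^2\psi_n^2(0)+\dot\psi_n^2(0)}\;\asymp\;n^{-1-\lambda/H_*}.
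\end{equation}
\end{stat}

\Proof For each Fourier component of $\Psi$, the Wronskian
$a^3(\psi_n\dot\Psi-\dot\psi_n\Psi)$ tends to the corresponding component of $A$, by
\eqref{e2} and \eqref{psi}. It is constant for $n>0$, and for the homogeneous component its
derivative is $-a^3\psi_0\sigma$. This gives \eqref{AB}. At large $t$ we have $\psi_0>0$ and
$\dot\psi_0<0$. These signs persist backward in time, because
$\frac d{dt}(a^3\dot\psi_0)=2m^2a^3\psi_0$. Hence $B>0$.

To prove \eqref{nlaw}, let $t_n$ be the last moment at which $a=kn$, where $k$ is a large
constant. On $[t_n,\infty)$ the deviation of the coefficients of \eqref{psi} from their
limits has integral $O(\e^{-\omega t_n}+k^{-2})$, which is small. The Volterra equation for
the decaying solution then gives
\[
|\psi_n|+|\dot\psi_n|\asymp\e^{-(\lambda+3H_*)t_n}\asymp n^{-3-\lambda/H_*}
\quad\text{at } t=t_n .
\]
In conformal time, denoted by a prime, $y=a\psi_n$ obeys $y''+(n^2-V)y=0$ with
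$V=a^2(\dot{\bar H}+2\bar H^2+2m^2)=O(a^2)$. The logarithm of $n^2y^2+y'^2$ therefore changes
on $[0,t_n]$ by at most $Cn^{-1}\int_0^{t_n}a\,dt=O(1)$. At $t_n$ we have
$n|y|+|y'|\asymp n^{-1-\lambda/H_*}$, and at $t=0$ we have
$n|y|+|y'|\asymp n|\psi_n|+|\dot\psi_n|$. \QED

The growth factor now follows. For the unperturbed solution $s=-\delta B\e^{\lambda t}$, so
the unstable phase lasts
\begin{equation}\label{dur}
\Delta t=\lambda^{-1}\ln\frac1{\delta B}+O(1).
\end{equation}
Fix a small $s_1>0$, and consider the moment when the unperturbed solution reaches $s=-s_1$.
For a wave with $|A_n|=B/2$, the variable $s$ then runs over $[-3s_1/2,-s_1/2]$. By
\eqref{univ} the oscillation of $\Phi$ in space is $\asymp s_1$. By \eqref{nlaw} the least
initial amplitude $\delta(\hat f_0^2+\hat f_1^2/n^2)^{1/2}$ of such a wave is
$\asymp\delta B\,n^{1+\lambda/H_*}$. The logarithm of the amplification is therefore
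\begin{equation}\label{chi}
\chi_\infty=\ln\frac1{\delta B}-\Bigl(1+\frac\lambda{H_*}\Bigr)\ln n+O(1).
\end{equation}
This holds for each $n\geqslant1$ once $\delta$ is small enough, and the remainder is bounded
independently of $n$ and $\delta$.

Let us compare these formulas with \cite{I22}. First, for long waves and small charges the
WKB increment at $S$ is $\sqrt2\,m$, whereas the true rate \eqref{lambda} is always smaller.
For the parameters of \cite{I22}, $H_*=1/\sqrt5$ and $\lambda=2H_*\approx0.89$. Second,
$\chi_\infty$ does depend weakly on $n$, namely logarithmically, but the amplitude itself
falls as $n^{-3}$ for these parameters. Third, the rate $\lambda$ does not depend on the
fermions. Their charge density pushes the field off the saddle and ends the unstable phase.
Since $\delta B$ is a weighted integral of this density, more charge means less
amplification and a higher threshold. Fourth, a large growth factor does not imply collapse:
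a wave with $|A_n|=B/2$ is amplified by a factor $\asymp1/\delta$ and yet has $A<0$
everywhere.

\subsection{Explicit Threshold for Perturbations of Arbitrary Shape}

Suppose that the phantom field has already relaxed, so that $\bar\varphi\equiv\varphi_*$ and
$a=\e^{H_*t}$. Let $\langle\cdot\rangle$ be the average over the Hubble ball $|y|<1/H_*$ with
the normalized weight $\mathcal K(y)\propto(1-H_*^2|y|^2)^{\lambda/H_*}$.

\begin{stat}\label{st:ball}
For the data \eqref{ic},
\begin{equation}\label{crit}
(2\lambda+3H_*)A(x)=\Bigl\langle f_1(x+y)
 +\lambda\,\frac{1+H_*^2|y|^2}{1-H_*^2|y|^2}\,f_0(x+y)\Bigr\rangle
 -\int_0^\infty\e^{-\lambda t}\sigma(t)\,dt .
\end{equation}
\end{stat}

\Proof Equation \eqref{psi} is now solved by Bessel functions (compare \cite{Plane}):
\[
\psi_n=\frac{\e^{-(\lambda+3H_*)t}}{2\lambda+3H_*}\,j\Bigl(\frac{n\e^{-H_*t}}{H_*}\Bigr),
\qquad j(\xi)=\Gamma(\nu+1)\Bigl(\frac2\xi\Bigr)^{\nu}J_\nu(\xi),\qquad
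\nu=\frac32+\frac\lambda{H_*}.
\]
With $\xi=n/H_*$, formula \eqref{AB} gives the last term of \eqref{crit} and
\[
(2\lambda+3H_*)A_n=j\hat f_1+\bigl[(\lambda+3H_*)j+H_*\xi j'\bigr]\hat f_0 .
\]
By Sonine's integral, $j(n/H_*)$ is the three-dimensional Fourier transform of $\mathcal K$.
Hence $\xi j'$ is the transform of $-3\mathcal K-y\cdot\partial\mathcal K$, and the bracket is
the transform of
\[
\lambda\mathcal K-H_*\,y\cdot\partial\mathcal K
=\lambda\mathcal K\,\frac{1+H_*^2|y|^2}{1-H_*^2|y|^2}.
\]
This proves \eqref{crit} for trigonometric polynomials.

In general, by finite speed of propagation, $A(x)$ depends only on the data in the closed
Hubble ball around $x$. Cut the data off outside a larger ball and extend them periodically.
Their Fourier coefficients decrease faster than any power. The mode solutions satisfy
$|\Psi_n(t)|\leqslant C(1+n)^k\e^{\lambda t}(|\hat f_0|+|\hat f_1|)$ for some $k$, by the
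Bessel representation. The limit $t\to\infty$ can therefore be taken term by term. \QED

Thus a small perturbation collapses at $x$ when its average \eqref{crit} over the initial
Hubble ball exceeds the Laplace transform of the scalar charge density, and falls toward the
stable state when the average is smaller.

\section*{Conclusion}

The main results are the following.\\[8pt]
$\bullet$\quad{\sl The gravitational-scalar instability at the saddle state of the model \MI\
is proved in the full nonlinear equations, for arbitrary charges and for small analytic
perturbations of any wavelength and without symmetry. At the nonlinear stage the solution has
the universal form \eqref{univ}.}\\[8pt]
$\bullet$\quad{\sl The sign of the linear amplitude $A(x)$ separates two outcomes. For $A>0$,
arbitrarily small perturbations produce closed trapped surfaces of area
$\asymp\delta^{-2H_*/\lambda}$. For $\sup A<0$ and $m_c\geqslant e_z\Phi_*$, the Universe
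relaxes to the stable inflationary state and is future geodesically complete.}\\[8pt]
$\bullet$\quad{\sl For small charges the threshold is given by \eqref{AB} and \eqref{crit},
the duration of the instability by \eqref{dur}, and the growth factor by \eqref{chi}. The
amplification is inversely proportional to the scalar charge density.}\\[8pt]
These results are asymptotic in $\delta$, and we have not estimated how small $\delta$ must
be. They concern the departure from $S$ during expansion, and not the interval of instability
found in \cite{I22} during contraction. For zero seed masses the collapse result holds in
full, but the relaxing branch is followed only up to the first zero of $\Phi$, where
\eqref{eos} ceases to be analytic. Finally, we have not shown that the trapped region acquires
an event horizon with a stationary exterior. In the related simulations \cite{East} the
horizon is surrounded by an expanding shell of negative energy. Whether the collapse can
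leave seeds of supermassive black holes therefore remains open.

\end{document}
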